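\documentclass[10pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools}
\usepackage{enumitem}
\usepackage[a4paper,left=2.7cm,right=2.7cm,top=3cm,bottom=2.5cm]{geometry}
\usepackage[pdfborder={0 0 0}]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\isdef}{\coloneqq}
\newcommand{\cnu}{\check{\nu}}
\newcommand{\Res}{\mathcal{R}}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}

\begin{document}

\title{A short proof of the crossover law for bipartite networks\\ with time-varying switching rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
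\maketitle

\begin{abstract}
We consider a bipartite network whose nodes switch on and off at random, with neighbours never active together. The activation rates are large, and they decrease with time on one half of the network and increase on the other half. Borst, den Hollander, Nardi and Taati showed that the time at which activity passes from the first half to the second is asymptotically exponential with a time-varying rate.

We give a short proof of their theorem. We cut time into equal blocks, freeze the rates in each block, and use monotonicity to restart the process from its initial state. The only outside input is the textbook theory of electrical networks. The proof does not need their assumption on energy barriers, and it gives a rate of convergence. We also show that their statement needs a correction at one boundary value of the scaled time, and we determine exactly when it holds there.

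\renewcommand{\contentsname}{\vspace{-1.5em}}
{\footnotesize\tableofcontents}
\end{abstract}


\section{Introduction}

In Section~\ref{sec:background} we describe the problem, the earlier work and the idea of the proof. In Section~\ref{sec:model} we define the process. In Section~\ref{sec:theorem} we specify the rates and the graphs, and state the theorem.


\subsection{Motivation and background}
\label{sec:background}

\paragraph*{Random-access networks}
Hard-core dynamics is a standard model for wireless stations that cannot transmit while a neighbour is transmitting. On a bipartite graph with large activation rates, one half of the network keeps the other half silent for a long time. Meanwhile the queues drain on the first half and grow on the second. If the activation rates follow the queue lengths, then the crossover becomes easier as time passes, and we are led to a metastability problem with \emph{time-varying} rates.

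\paragraph*{Earlier work}
For constant rates, den Hollander, Nardi and Taati~\cite{HNT} proved an exponential law for the crossover time under isoperimetric hypotheses on the graph. Borst, den Hollander, Nardi and Taati~\cite[Theorem~1.3]{BHNT} extended it to time-varying rates, and their theorem is the basis for the analysis of queue-dependent rates in~\cite{BHNS1,BHNS2}. Their proof, the only one we know of, treats each excursion from the initial state as a Bernoulli trial. It conditions on the Poisson clock, applies Campbell's theorem, and reduces the claim to ten conditions on conditioned excursions and auxiliary parameters. These are checked with the help of~\cite{HNT} and of an extra assumption on energy barriers.

\paragraph*{Idea of the proof}
The initial state $u$ and the target state $v$ are the least and the greatest element of an order that the dynamics preserves. Cut time into blocks. Resetting the process to $u$ at the start of each block can only delay the crossover, which gives an upper bound on the probability of avoiding $v$. For a lower bound we require that the process avoids $v$ \emph{and ends each block in $u$}. This event is still monotone, so in both bounds we may freeze the rates in each block. The result is a pair of Riemann sums for the same integral. The error per block is controlled by one number, the mean time that the frozen chain spends outside $u$ relative to the mean time that it spends in $u$. No excursion of the time-inhomogeneous process has to be examined.

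Several ingredients are taken from elsewhere. The monotone coupling is from~\cite{HNT}, and a single comparison with frozen rates is used in~\cite{BHNT} for the two non-critical regimes. Deriving an exponential law from the time spent in the metastable state is classical~\cite{Kei,BL}, and so is factorising a tail probability over time blocks (see~\cite{FMNS}). Our estimate for frozen rates is a quantitative version of the absence-of-traps argument of~\cite{HNT}, which we prove in full. In Section~\ref{sec:late} we use the observation, made in~\cite{BHNS2}, that a sufficiently aggressive node blocks its neighbours for good. The threshold on the exponent found there also separates the regimes in~\cite{BHNS1,BHNS2}.


\subsection{Mathematical formulation}
\label{sec:model}

\paragraph*{The process}
Let $G$ be a finite connected bipartite graph with non-empty parts $U$ and $V$. (Connectedness is a standing assumption of~\cite{HNT}, which~\cite{BHNT} inherits with the hypotheses and results it takes from there.) Write $N(A)$ for the set of neighbours of $A\subseteq V$, and $N(j)\isdef N(\{j\})$. A \emph{configuration} is an independent set of $G$, whose elements are called \emph{active}. Put $u\isdef U$ and $v\isdef V$, viewed as configurations.

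Each vertex carries two Poisson clocks, and all clocks are independent. The \emph{off-clock} has rate $1$, and its ticks make the vertex inactive. The \emph{on-clock} has rate $\lambda_U(t)$ in $U$ and $\lambda_V(t)$ in $V$, and its ticks make the vertex active unless a neighbour is active. We take $\lambda_U$ non-increasing, and $\lambda_V$ positive and non-decreasing. Let $X(t)$ be the configuration at time $t$, let $T_x$ be the hitting time of $x$, and let $\PP_x$ be the law of the process started from $x$. The \emph{crossover time} is $T_v$ under $\PP_u$.

\paragraph*{The frozen chains}
For $s\geq0$, let $\PP^{(s)}_x$ and $\EE^{(s)}_x$ refer to the chain with constant rates $\lambda_U(s)$ and $\lambda_V(s)$. The only moves out of $u$ are to $u\setminus\{i\}$, $i\in U$, each at rate $1$. So excursions that reach $v$ leave $u$ at rate
\begin{equation}
\label{eq:nu}
\cnu(s)\isdef\sum_{i\in U}\PP^{(s)}_{u\setminus\{i\}}(T_v<T_u)\in(0,\abs{U}].
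\end{equation}
This is the rate $\cnu(s)=\gamma(s)\check{\varepsilon}(s)$ of~\cite{BHNT}, where $\gamma(s)$ is the total rate of all the clocks, and $\check{\varepsilon}(s)$ is the probability that the frozen chain, started from $u$ and observed at the ticks, visits $v$ before it is seen in $u$ again. To check this, condition on the first tick.

\paragraph*{Notation}
We write $f\prec g$ for $f=o(g)$, $f\preceq g$ for $f=O(g)$, and $f\asymp g$ for $f\preceq g\preceq f$. Unless stated otherwise, limits are taken as the parameter $\lambda$ below tends to infinity, with $G$ fixed.


\subsection{Activation rates and main theorem}
\label{sec:theorem}

As in~\cite{BHNT}, let
\begin{equation}
\label{eq:rates}
\lambda_U(t)\isdef g_U\big([c_U\lambda-\mu_Ut]^+\big),\qquad
\lambda_V(t)\isdef g_V(c_V\lambda+\mu_Vt),\qquad
t_*\isdef\frac{c_U}{\mu_U}\lambda.
\end{equation}
Here $c_U,c_V,\mu_U,\mu_V>0$, and $g_U,g_V\colon[0,\infty)\to[0,\infty)$ are non-decreasing, with $g_U(z)\asymp z^{\beta_U}$ and $g_V(z)\asymp z^{\beta_V}$ as $z\to\infty$ for some $\beta_V>\beta_U>0$. We call $t_*$ the \emph{draining time}, and put $\alpha\isdef\beta_V/\beta_U-1$.

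\paragraph*{Isoperimetry}
Let $\Delta(k)\isdef\min\{\abs{N(A)}-k\colon A\subseteq V,\,\abs{A}=k\}$. An \emph{isoperimetric numbering} of length $\ell$ is a sequence $j_1,\dots,j_\ell$ of distinct vertices of $V$ such that $\{j_1,\dots,j_k\}$ attains this minimum for every $k\leq\ell$. Let $k^*$ be the least positive maximiser of $\Delta(k)-\alpha(k-1)$, and let $\tilde{k}$ be the least $k>k^*$ with $\Delta(k)\leq\alpha k$. Hypothesis~(H2) of~\cite{HNT} asks that every vertex of $V$ be the first term of an isoperimetric numbering of length at least $\tilde{k}$. The following is~\cite[Assumption~1.1]{BHNT}.

\begin{assumption}[\textbf{Isoperimetric properties}]
\label{ass}
Either \textup{(a)} $G$ is complete bipartite and $\abs{U}>1$, or \textup{(b)} hypothesis \textup{(H2)} holds and $\beta_U\abs{U}<\beta_V\abs{V}$.
\end{assumption}

\noindent
We use only the following consequence, with $\ell=\abs{V}$ in case~(a) and $\ell=\tilde{k}$ in case~(b):
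\begin{itemize}
\item[$(\ast)$] There is an $\ell\geq1$, with $\ell=\abs{V}$ or $\Delta(\ell)\leq\alpha\ell$, such that every vertex of $V$ starts an isoperimetric numbering of length $\ell$.
\end{itemize}
In particular, all vertices of $V$ have the same degree $d\isdef\Delta(1)+1$.

\paragraph*{Main theorem}
We can now state the result.

\begin{theorem}[\textbf{Law of crossover time}]
\label{thm:main}
Let Assumption~\textup{\ref{ass}} hold, let $M=M(\lambda)\to\infty$, and fix $\tau\in(0,\infty)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For $M\prec\lambda$,
\begin{equation}
\label{eq:main}
\PP_u\Big(\frac{T_v}{M}>\tau\Big)=
\begin{dcases}
o(1) & \text{if $M\cnu(0)\succ1$,}\\
[1+o(1)]\exp\Big(-\int_0^\tau M\cnu(M\sigma)\,\dd\sigma\Big) & \text{if $M\cnu(0)\asymp1$,}\\
1-o(1) & \text{if $M\cnu(0)\prec1$.}
\end{dcases}
\end{equation}
\item For $M\asymp\lambda$, formula~\eqref{eq:main} holds when $\limsup M\tau/t_*<1$. When $M\tau\geq t_*$, we have $\PP_u(T_v/M>\tau)\to0$ if and only if $M\tau-t_*\to\infty$ or $(d-1)\beta_U\leq1$.
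\item For $M\succ\lambda$, we have $\PP_u(T_v/M>\tau)\to0$.
\end{enumerate}
In the middle line of~\eqref{eq:main} the error term is $O(\lambda^{-\beta_U/4})$.
\end{theorem}

Apart from the error bound, this differs from~\cite[Theorem~1.3]{BHNT} in two ways. First, the condition on energy barriers in~\cite[Assumption~1.2]{BHNT} is not needed. For example, the theorem applies to every even torus that satisfies~(H2), a case in which the validity of that condition was left open.

Second, in~\cite{BHNT} part~(ii) asserts~\eqref{eq:main} for $M\tau<t_*$, and the limit $0$ for all $M\tau\geq t_*$. We take the first inequality to be strict in the limit, as the proof given there also requires (see~\cite[Proposition~4.3 and Lemma~4.10]{BHNT}). If $M$ is a constant multiple of $\lambda$, then the two versions of~(ii) differ only at the single value $\tau=t_*/M$. The next example shows that the statement is false if either of our two provisos is dropped.

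\begin{example}[\textbf{Path on three vertices}]
Let $\abs{U}=2$, $\abs{V}=1$, $g_U(z)=z^2$, $g_V(z)=z^5$ and $\tau=1$. Both assumptions of~\cite{BHNT} hold, since for complete bipartite graphs the barrier condition reads $\beta_V<(\abs{U}+1)\beta_U$ \cite[Example~1.4]{BHNT}. Here $(d-1)\beta_U=2$, so for $M=t_*$ the probability $\PP_u(T_v>M)$ does not tend to~$0$. For $M=t_*-1$ it does not tend to~$1$, by Proposition~\ref{prop:late}(a) below, although $M\cnu(0)\leq2M/(1+\lambda_U(0))\prec1$.
\hfill$\bigcirc$
\end{example}

\paragraph*{Outline}
Section~\ref{sec:monotone} bounds the error in the exponential law, for any $G$, in terms of two quantities attached to the frozen chains. Section~\ref{sec:estimates} estimates these quantities under Assumption~\ref{ass}, treats the times near and after $t_*$, and deduces Theorem~\ref{thm:main}.


\section{Exploiting the monotone structure}
\label{sec:monotone}

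Section~\ref{sec:coupling} recalls the coupling. Section~\ref{sec:frozen} proves an exponential approximation for a frozen chain. Section~\ref{sec:blocks} combines the two in Proposition~\ref{prop:blocks}, the core of the argument. Neither~\eqref{eq:rates} nor Assumption~\ref{ass} is used in this section.


\subsection{The coupling}
\label{sec:coupling}

Write $x\sqsubseteq x'$ if $x\cap U\supseteq x'\cap U$ and $x\cap V\subseteq x'\cap V$. Then $u\sqsubseteq x\sqsubseteq v$ for every configuration~$x$.

\begin{lemma}[\textbf{Monotonicity}]
\label{lem:coupling}
Let $X$ and $X'$ have rates with $\lambda_U\geq\lambda'_U$ and $\lambda_V\leq\lambda'_V$ on a time interval. If $X\sqsubseteq X'$ at the start of the interval, then they can be coupled so that $X\sqsubseteq X'$ throughout. Moreover, $s\mapsto\cnu(s)$ is non-decreasing.
\end{lemma}

\begin{proof}
Use the same off-clocks. By thinning, let every on-tick of $X'$ in $U$ be an on-tick of $X$, and every on-tick of $X$ in $V$ an on-tick of $X'$. The order could only be broken by an activation of some $i\in U$ in $X'$, or of some $j\in V$ in $X$. In the first case $i$ has no active neighbour in $X'$, hence none in $X$, so after the tick it is active in $X$ too. The second case is symmetric.

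Under this coupling $X'$ hits $v$ no later than $X$, and hits $u$ no earlier. Hence each term in~\eqref{eq:nu} is non-decreasing in $s$.
\end{proof}


\subsection{Bounds for frozen rates}
\label{sec:frozen}

Define
\begin{equation}
p_s(t)\isdef\PP^{(s)}_u\big(T_v>t,\,X(t)=u\big),\qquad
q_s(t)\isdef\PP^{(s)}_u(T_v>t),\qquad
\delta(s)\isdef\cnu(s)\,\EE^{(s)}_u[T_v]-1.
\end{equation}

\begin{lemma}[\textbf{Exponential approximation}]
\label{lem:frozen}
For all $s,t\geq0$,
\begin{equation}
\ee^{-\cnu(s)t}-\delta(s)\leq p_s(t)\leq q_s(t)\leq\ee^{-\cnu(s)t}+\delta(s).
\end{equation}
\end{lemma}

\begin{proof}
Drop $s$ from the notation. The total time spent in $u$ before $T_v$ is a sum of independent exponential sojourns of rate $\abs{U}$. Their number is independent of their lengths, and is geometric with success probability $\cnu/\abs{U}$. The total is therefore exponential with rate $\cnu$. This and the definition of $\delta$ give
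\begin{equation}
\label{eq:three}
q(t)\geq\ee^{-\cnu t},\qquad
\cnu\int_0^\infty p(z)\,\dd z=1,\qquad
\cnu\int_0^\infty q(z)\,\dd z=1+\delta.
\end{equation}
Let $f$ be either $q$ or $q-p$, so that $f(t)=\PP^{(s)}_u(T_v>t,\,X(t)\in D)$ for some set $D$. The Markov property at time $z$ gives $f(z+t)\geq p(z)f(t)$. Integrating over $z$, we get
\begin{equation}
f(t)\leq\cnu\int_t^\infty f(z)\,\dd z.
\end{equation}
For $f=q-p$ this yields $q(t)-p(t)\leq\delta$, and so $p(t)\geq\ee^{-\cnu t}-\delta$. For $f=q$ it yields
\[
q(t)\leq1+\delta-\cnu\int_0^t\ee^{-\cnu z}\,\dd z=\ee^{-\cnu t}+\delta.\qedhere
\]
\end{proof}


\subsection{Bounds for time-varying rates}
\label{sec:blocks}

\begin{proposition}[\textbf{Lower and upper bound}]
\label{prop:blocks}
Let $t>0$ and $\bar\delta\isdef\sup_{s\leq t}\delta(s)$. Then, for every integer $n\geq1$,
\begin{equation}
\label{eq:blocks}
\abs*{\PP_u(T_v>t)-\exp\Big(-\int_0^t\cnu(s)\,\dd s\Big)}\leq n\bar\delta+\frac{t\,\cnu(t)}{n}.
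\end{equation}
\end{proposition}

\begin{proof}
Put $h\isdef t/n$ and $t_k\isdef kh$, and apply Lemma~\ref{lem:coupling} on the block $[t_{k-1},t_k]$ in two ways.
\begin{itemize}
\item Whatever its state at time $t_{k-1}$, the process stays above the chain frozen at $t_{k-1}$ and started from $u$. So it avoids $v$ during the block with probability at most $q_{t_{k-1}}(h)$.
\item If its state at time $t_{k-1}$ is $u$, then the process stays below the chain frozen at $t_k$ and started from $u$. So it avoids $v$ during the block and ends in $u$ with probability at least $p_{t_k}(h)$.
\end{itemize}
By the Markov property,
\begin{equation}
\label{eq:sandwich}
\prod_{k=1}^{n}p_{t_k}(h)\leq\PP_u(T_v>t)\leq\prod_{k=0}^{n-1}q_{t_k}(h).
\end{equation}
Replace the factors, one at a time, by $\ee^{-h\cnu(t_k)}$. All these numbers lie in $[0,1]$, so by Lemma~\ref{lem:frozen} each product changes by at most $n\bar\delta$. Since $\cnu$ is non-decreasing, the resulting exponents $h\sum_{k=1}^{n}\cnu(t_k)$ and $h\sum_{k=0}^{n-1}\cnu(t_k)$ are both within $h\cnu(t)$ of $\int_0^t\cnu(s)\,\dd s$. As $z\mapsto\ee^{-z}$ is $1$-Lipschitz on $[0,\infty)$, the claim follows.
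\end{proof}


\section{Proof of the estimates}
\label{sec:estimates}

Section~\ref{sec:homogeneous} bounds the two terms on the right-hand side of~\eqref{eq:blocks}. Section~\ref{sec:late} deals with the draining time, and is not needed for~\eqref{eq:main}. Section~\ref{sec:proof} completes the proof of Theorem~\ref{thm:main}.


\subsection{Estimates in the time-homogeneous setting}
\label{sec:homogeneous}

That $\delta=o(1)$ goes back to~\cite{HNT}, and is one of the inputs quoted in~\cite{BHNT}. Here we derive it directly from~$(\ast)$.

\begin{proposition}[\textbf{Orders of magnitude}]
\label{prop:orders}
Let Assumption~\textup{\ref{ass}} hold and fix $\theta\in(0,1)$. Then $\cnu(s)\asymp\cnu(0)$ and $\delta(s)\preceq\lambda^{-\beta_U/2}$, uniformly in $s\in[0,\theta t_*]$.
\end{proposition}

\paragraph*{The electrical network}
Abbreviate $a\isdef\lambda_U(s)\asymp\lambda^{\beta_U}$ and $b\isdef\lambda_V(s)\asymp\lambda^{\beta_V}$. These and all further estimates in this subsection are uniform in $s\in[0,\theta t_*]$, and we take $\lambda$ so large that $b\geq a\geq1$. The frozen chain is reversible with respect to the weights
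\begin{equation}
w(x)\isdef a^{\abs{x\cap U}-\abs{U}}\,b^{\abs{x\cap V}},\qquad w(u)=1.
\end{equation}
For $i\in x$, the edge between $x$ and $x\setminus\{i\}$ has conductance $w(x)$. Let $\Res(x,y)$ be the effective resistance in this network. We use the following standard facts~\cite[Chapters~9--10]{LPW}.
\begin{enumerate}[label=(R\arabic*),leftmargin=*]
\item Started from $x$, the chain spends a mean time $w(x)\Res(x,v)$ in $x$ before $T_v$. (If $c(x)$ is the total conductance at $x$, then it makes $c(x)\Res(x,v)$ visits on average, each of mean length $w(x)/c(x)$.) In particular, $\cnu=1/\Res(u,v)$ by~\eqref{eq:three}.
\item $\Res$ satisfies the triangle inequality. If an edge of conductance $c$ joins $x$ and $y$, then $\Res(x,y)\leq1/c$.
\item $1/\Res(u,v)$ is non-decreasing and homogeneous of degree one in the conductances. It is at most the total conductance of any set of edges that separates $u$ from $v$.
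\end{enumerate}
For $A\subseteq V$, let $[A]\isdef A\cup(U\setminus N(A))$, so that $[\varnothing]=u$ and $[V]=v$. Put
\begin{equation}
W(A)\isdef w([A])=b^{\abs{A}}a^{-\abs{N(A)}},\qquad
W_k\isdef\max_{\abs{A}=k}W(A)=b^ka^{-k-\Delta(k)}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:orders}]
Each conductance changes by a bounded factor between times $0$ and $s$, so $\cnu(s)\asymp\cnu(0)$ by~(R1) and~(R3). The mean time spent in $x$ before $T_v$ is largest when the chain starts from $x$. Hence, by~(R1),
\begin{equation}
\label{eq:delta-sum}
\delta\leq\sum_{x\neq u,v}\cnu\,w(x)\Res(x,v).
\end{equation}
We show that each term is $\preceq a^{-1/2}$.

\medskip\noindent
\textsl{Step 1: A cut.}
Let $1\leq k\leq\abs{V}$ and $F(x)\isdef\{j\in V\colon N(j)\cap x=\varnothing\}$. Then $F(u)=\varnothing$ and $F(v)=V$, so the edges $xy$ with $\abs{F(x)}<k\leq\abs{F(y)}$ separate $u$ from $v$. On such an edge $y=x\setminus\{i\}$ for some $i\in U$, since no other move enlarges $F$. Take $A\subseteq F(y)$ of size $k$. We have $\abs{x\cap U}\leq\abs{U}-\abs{N(A)}+1$ and $\abs{x\cap V}\leq\abs{F(x)}\leq k-1$, so the edge has conductance $w(x)\leq(a/b)W(A)$. By~(R3),
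\begin{equation}
\label{eq:cut}
\cnu\preceq\frac{a}{b}\,W_k,\qquad 1\leq k\leq\abs{V}.
\end{equation}

\medskip\noindent
\textsl{Step 2: A path.}
Let $j\in A\subseteq V$. Go from $[A\setminus\{j\}]$ to $[A]$ by switching off the active neighbours of $j$ one by one, and then switching on $j$. The larger end of each edge on this path strictly contains $[A]\setminus\{j\}$, which has weight $W(A)/b$. So each conductance is at least $(a/b)W(A)$. By~(R2) and~\eqref{eq:cut},
\begin{equation}
\label{eq:path}
\cnu\,\Res\big([A\setminus\{j\}],[A]\big)\preceq\frac{W_k}{W(A)},\qquad 1\leq k\leq\abs{V}.
\end{equation}

\medskip\noindent
\textsl{Step 3: The configurations $[B]$.}
Let $r$ be the least $k\geq1$ such that $k=\abs{V}$ or $W_k\geq a^{-1/2}$. If $\Delta(\ell)\leq\alpha\ell$, then $W_\ell\asymp a^{\alpha\ell-\Delta(\ell)}\succeq1$. Hence $r\leq\ell$ for large $\lambda$, in both cases of~$(\ast)$.

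Let $\varnothing\neq B\subsetneq V$. As $G$ is connected, some $j\in V\setminus B$ has a neighbour in $N(B)$. Let $\{j\}=A_1\subset\dots\subset A_r$ be the initial segments of an isoperimetric numbering that starts with $j$, so that $W(A_k)=W_k$. We claim that
\begin{equation}
\label{eq:gain}
\frac{W(B\cup A_k)}{W(B)\,W_k}=a^{\abs{N(A_k)\cap N(B)}}\,b^{-\abs{A_k\cap B}}\geq a^{1/2},\qquad 1\leq k\leq r.
\end{equation}
The equality is inclusion--exclusion. If $A_k\cap B=\varnothing$, then the middle expression is at least $a$, by the choice of $j$. Otherwise $1\leq\abs{A_k\cap B}<r$, because $j\notin B$. Since $N(A_k)\cap N(B)\supseteq N(A_k\cap B)$, the middle expression is then at least $1/W(A_k\cap B)$, which exceeds $a^{1/2}$ by the minimality of~$r$.

Consecutive sets in the sequence $B,B\cup A_1,\dots,B\cup A_r\eqqcolon B'$ differ by at most one vertex. So~\eqref{eq:path}, \eqref{eq:gain} and~(R2) give
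\begin{equation}
\cnu\,\Res([B],[B'])\preceq\sum_{k=1}^r\frac{W_k}{W(B\cup A_k)}\preceq\frac{a^{-1/2}}{W(B)}.
\end{equation}
If $B'\neq V$, then $r<\abs{V}$, so $W_r\geq a^{-1/2}$, and~\eqref{eq:gain} gives $W(B')\geq W(B)$. We may then repeat the argument from $B'\supsetneq B$ with a bound that is no worse. After at most $\abs{V}$ rounds we reach $V$. Therefore
\begin{equation}
\label{eq:notrap}
\cnu\,W(B)\Res([B],v)\preceq a^{-1/2},\qquad\varnothing\neq B\subseteq V.
\end{equation}

\medskip\noindent
\textsl{Step 4: The other configurations.}
Let $B\isdef x\cap V$ and suppose that $x\neq[B]$. We get from $x$ to $[B]$ by switching on vertices of $U$, along edges of conductance at least $a\,w(x)$. In particular, $W(B)\geq a\,w(x)$. By~(R2),
\begin{equation}
\cnu\,w(x)\Res(x,v)\leq\frac{\cnu\abs{U}}{a}+\frac{\cnu\,W(B)\Res([B],v)}{a}\preceq\frac1a.
\end{equation}
Here we use that $\cnu\leq\abs{U}$, and that the second numerator equals $1$ if $B=\varnothing$ and is bounded by~\eqref{eq:notrap} otherwise. Together with~\eqref{eq:notrap}, this covers every term in~\eqref{eq:delta-sum}.
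\end{proof}


\subsection{Estimates near the draining time}
\label{sec:late}

Within a bounded distance of $t_*$, the rate $\lambda_U(t_*+z)=g_U(\mu_U[-z]^+)$ does not depend on $\lambda$, and we can argue directly with the clocks. For $m\in\mathbb{Z}$, put $\eta_m\isdef1/\big(2+g_U(\mu_U[-m]^+)\big)$. Part~(b) below serves only to show that the proviso in Theorem~\ref{thm:main}(ii) is necessary.

\begin{proposition}[\textbf{Crossover near the draining time}]
\label{prop:late}
Suppose that all vertices of $V$ have degree $d$. There is a $c>0$ such that the following hold for every $K\in\mathbb{Z}$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\limsup_{\lambda\to\infty}\PP_u(T_v>t_*+K)\leq\abs{V}\exp\big(-c\sum_{m=-\infty}^{K-1}\eta_m^{d-1}\big)$.
\item If $(d-1)\beta_U>1$, then $\liminf_{\lambda\to\infty}\PP_u(T_v>t_*+K)>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Fix an integer $L>\abs{K}$ and let $I\isdef[t_*-L,t_*+K]$. Call a tick \emph{slow} unless it comes from an on-clock in $V$. Up to translation, the law of the slow ticks in $I$ does not depend on $\lambda$, while $\lambda_V\to\infty$. So with probability $1-o(1)$ every on-clock in $V$ ticks in each of the pieces into which the slow ticks cut~$I$. On this event, if $N(j)$ is entirely inactive just after a slow tick in $I$, then $j$ is active just before the next one, and so $N(j)$ is still inactive after it. By induction, $j$ is active at the end of $I$. If this happens for all $j\in V$, then $T_v\leq t_*+K$.

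Fix $j\in V$ and $i\in N(j)$. For $-L\leq m<K$, consider the following event. The off-clock of $i$ ticks in $[t_*+m,t_*+m+\frac12]$, and in the $\eta_m\leq\frac12$ time units after the first such tick, the other $d-1$ off-clocks in $N(j)$ all tick while no on-clock in $N(j)$ does. This event leaves $N(j)$ entirely inactive just after a slow tick. Its probability is at least
\[
(1-\ee^{-1/2})\,(1-\ee^{-\eta_m})^{d-1}\,\ee^{-d}\geq c\,\eta_m^{d-1},
\]
with $c$ depending on $d$ only. These events are independent for different $m$, so the probability that none occurs is at most $\exp(-c\sum_{m=-L}^{K-1}\eta_m^{d-1})$. Sum over $j$, let $\lambda\to\infty$, and then let $L\to\infty$.

\medskip\noindent
(b) Let $Y(s)\subseteq U$, with $Y(0)=U$, be driven by the clocks in $U$ as if $V$ were absent. Then $X=Y$ up to the first time $S$ at which $Y$ is disjoint from some $N(j)$. In $Y$ the vertices evolve independently. Decomposing according to the last tick at $i$, and using that $\lambda_U$ is non-increasing, we have
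\[
\PP_u\big(i\notin Y(s)\big)=\int_0^s\exp\Big(-\int_z^s[1+\lambda_U(z')]\,\dd z'\Big)\dd z\leq\frac{1}{\lambda_U(s)}.
\]
The set $N(j)$ becomes entirely inactive only when an off-clock in $N(j)$ ticks while the other $d-1$ vertices are inactive. This happens at mean rate at most $d\,\lambda_U(s)^{1-d}$. Hence
\[
\PP_u\big(S\leq t_*-L\text{ or }Y(t_*-L)\neq U\big)
\leq d\abs{V}\int_L^\infty g_U(\mu_Uz)^{1-d}\,\dd z+\frac{\abs{U}}{g_U(\mu_UL)}.
\]
Since $(d-1)\beta_U>1$, we can fix $L>\abs{K}$, independent of $\lambda$, such that the right-hand side is at most~$\frac12$. Independently, with probability $\ee^{-\abs{U}(L+K)}$ no off-clock in $U$ ticks in $(t_*-L,t_*+K]$. Thus $\PP_u(T_v>t_*+K)\geq\frac12\ee^{-\abs{U}(L+K)}$ for all large $\lambda$.
\end{proof}


\subsection{Proof of the main theorem}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $t\isdef M\tau$.

\medskip\noindent
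\textsl{Before the draining time.}
In~(i) and in the first part of~(ii) there is a $\theta<1$ with $t\leq\theta t_*$ for all large $\lambda$, so Proposition~\ref{prop:orders} applies on $[0,t]$.

If $M\cnu(0)\succ1$, then~\eqref{eq:sandwich} with $n=1$ and Lemma~\ref{lem:frozen} give $\PP_u(T_v>t)\leq\ee^{-t\cnu(0)}+\delta(0)=o(1)$.

If $M\cnu(0)\preceq1$, then $t\,\cnu(t)\preceq1$ and $\bar\delta\preceq\lambda^{-\beta_U/2}$. Proposition~\ref{prop:blocks} with $n\isdef\lceil\lambda^{\beta_U/4}\rceil$ gives
\begin{equation}
\PP_u(T_v>t)=\exp\Big(-\int_0^\tau M\cnu(M\sigma)\,\dd\sigma\Big)+O(\lambda^{-\beta_U/4}).
\end{equation}
The integral is $\asymp M\cnu(0)$. When this tends to $0$ we obtain the last line of~\eqref{eq:main}. When it is of order $1$ the exponential is bounded away from $0$, and we obtain the middle line with the stated error.

\medskip\noindent
\textsl{From the draining time onwards.}
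Let $t\geq t_*$. Since $\eta_m=\eta_0>0$ for $m\geq0$, the bound in Proposition~\ref{prop:late}(a) tends to $0$ as $K\to\infty$. Hence $\PP_u(T_v>t)\to0$ whenever $t-t_*\to\infty$, which includes~(iii). Since $\eta_m\asymp\abs{m}^{-\beta_U}$ as $m\to-\infty$, the bound is $0$ already for $K=0$ when $(d-1)\beta_U\leq1$. Finally, if $(d-1)\beta_U>1$ and $t-t_*$ does not tend to infinity, then there is a $K$ such that $t\leq t_*+K$ along a sequence $\lambda\to\infty$. By Proposition~\ref{prop:late}(b), $\PP_u(T_v>t)$ then does not tend to $0$. This completes the proof of~(ii).
\end{proof}


\end{document}
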